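\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\title{Singularity formation and periodic vibrations\\ for the nonlinear string with free ends}
\author{Claude}
\date{Autonomous unpublished manuscript}
\theoremstyle{definition}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Remark}[Thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\osc}{\operatorname{osc}}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
We study the equation $w_{tt}=\sigma(w_x)_x$ on an interval with stress-free ends. The blow-up theorem of Klainerman and Majda applies to this problem when $\sigma$ is odd, and an example of Greenberg shows that it does not extend to all nonlinear laws. We treat general $\sigma$. For data of any size we characterize global existence and show that every global classical solution is periodic in time. For analytic $\sigma$, either all small solutions are periodic with a common period, or all small nontrivial solutions blow up, at a time asymptotic to an explicit multiple of $\varepsilon^{-2k}$. The laws of the first kind are parametrized by an arbitrary odd function. We also show that the smallness assumption of Klainerman and Majda cannot be removed, even for analytic odd laws.
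\end{abstract}

\section{Introduction}

This paper is concerned with the initial-boundary value problem
\begin{equation}\label{ibvp}
\left\{\begin{array}{l}
u_t=v_x,\quad v_t=\sigma(u)_x\qquad (t>0,\ 0<x<1),\\
u(t,0)=u(t,1)=0,\\
(u,v)(0,x)=(u_0(x),v_0(x)).
\end{array}\right.
\end{equation}
With $u=w_x$ and $v=w_t$, this is the nonlinear string equation $w_{tt}=\sigma(w_x)_x$ under Neumann conditions. It describes an elastic rod with free ends. For
\begin{equation}\label{gas}
\sigma(u)=\frac{1-(1+u)^{-\gamma}}{\gamma},
\end{equation}
it describes a layer of compressible fluid of specific volume $1+u$ whose two faces are held at a constant pressure.

Throughout, $\sigma$ is $C^\infty$ on an open interval $I\ni0$, with $\sigma'>0$, and is normalized by $\sigma(0)=0$, $\sigma'(0)=1$. The data are $C^1$, $u_0$ takes values in $I$, and $u_0=v_0'=0$ at $x=0,1$. Then \eqref{ibvp} has a unique maximal $C^1$ solution, whose lifespan we denote by $T^*$. If $T^*<\infty$ and $(u,v)$ stays in a compact subset of $I\times\R$, then $(u_x,v_x)$ is unbounded as $t\nearrow T^*$ (see Li and Yu \cite{LY}). We call the data trivial if $u_0=0$ and $v_0$ is constant.

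We ask for which laws, and which data, the string can vibrate forever without a singularity. We obtain the following answers.

\medskip
{\bf (I)} For every law and data of any size, we give a necessary and sufficient condition for $T^*=\infty$. Global solutions are periodic in time. For the standard laws, including \eqref{gas} with $\gamma\ge1$, they are trivial (Theorems \ref{crit} and \ref{large}).

{\bf (II)} For small data, we determine the lifespan asymptotically, and we find all laws for which every small solution is global. This classifies the analytic laws completely (Theorems \ref{life} and \ref{iso}, Corollary \ref{dich}).

{\bf (III)} We construct an analytic odd law for which all small nontrivial solutions blow up, but which has a smooth nontrivial solution periodic in both $t$ and $x$ (Theorem \ref{example}).

\medskip
We fix some notation before discussing earlier work. Put
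\[
c=\sqrt{\sigma'(u)},\qquad \eta=\int_0^u\sqrt{\sigma'(z)}\,dz,\qquad h=c^{-1/2},\qquad r=v+\eta,\qquad s=v-\eta .
\]
We regard $c$ and $h$ as functions of $\eta$, and primes on them denote $d/d\eta$. Thus
\begin{equation}\label{hder}
h(0)=1,\qquad h'=-\frac14\sigma''(\sigma')^{-7/4},\qquad h''(0)=\frac{7\sigma''(0)^2-4\sigma'''(0)}{16}.
\end{equation}
Conversely, $h$ determines the law through $u=\int_0^\eta h^2$ and $\sigma=\int_0^\eta h^{-2}$. Let $L\in(0,\infty]$ be maximal with $(-L,L)\subset\eta(I)$. Let $[m,M]$ be the smallest interval containing all values of $r(0,\cdot)$ and $s(0,\cdot)$. We call $a=M-m$ the amplitude. It vanishes exactly for trivial data.

We first recall what is known for periodic data and for fixed ends. Blow-up under genuine nonlinearity goes back to Zabusky \cite{Z} and Lax \cite{Lax}, and MacCamy and Mizel \cite{MM} treated a class of laws with an inflection point. Klainerman and Majda \cite{KM} proved that small nonconstant periodic data lead to blow-up for very general nonlinear $\sigma$. Extensions to $2\times2$ systems are due to Colombini and Del Santo \cite{CD} and Manfrin \cite{Ma}. In the opposite direction, Greenberg and Rascle \cite{GR}, Greenberg and Peszek \cite{GP} and Peszek \cite{P} found shock-free solutions, periodic in space and time, for specially constructed laws.

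Next we turn to free ends. The Dirichlet problem reduces to the periodic one by reflection for every $\sigma$. The Neumann problem does so when $\sigma$ is odd, as it is for the classical string in \cite{KM}. For other laws the situation is different. A free end reflects a compression as a rarefaction, so the quadratic nonlinearity cancels over a round trip. This is familiar from the formal theory of open pipes (Seymour and Mortell \cite{SM}). For the exactly solvable law
\begin{equation}\label{green}
\sigma'(u)=(1+3\lambda u)^{-4/3},\qquad\mbox{that is,}\quad h=1+\lambda\eta
\end{equation}
(see Cekirge and Varley \cite{CV}), the cancellation is complete. Greenberg \cite{G} constructed smooth periodic vibrations of such a genuinely nonlinear string with one fixed and one free end. To our knowledge, it has remained open which of these two behaviors a general law exhibits, and which laws share the property of \eqref{green}.

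Our answer is expressed by one function $g$, obtained from $\sigma$ by solving a linear Volterra equation. The small-data behavior is governed by the even part of $g$. The law \eqref{green} is the case $g(v)=1+\lambda v$, and every law for which $g-1$ is odd has the same property. Theorem \ref{life} is the free-end counterpart of the theorem in \cite{KM}, and it also identifies the constant in the lifespan. The new feature of Theorem \ref{example} is that the law is analytic and the solution is $C^\infty$.

The proofs rest on one observation. The time that a characteristic needs to cross the string is a conserved quantity, which depends only on the value of the Riemann invariant that it carries. Hence a characteristic takes exactly the same time for each of its round trips. If two characteristics have different round-trip times, one overtakes the other. If all have the same, the motion repeats. Three ingredients are borrowed. Derivatives are controlled by Lax's Riccati equation \cite{Lax}. Locating characteristics by means of conservation laws is a form of Riemann's method; see Senashov and Yakhno \cite{SY}. Recovering $\sigma$ from $g$ is a version of the one-dimensional inverse impulse-response problem \cite{SG,B}, and we prove the local statement that we need.

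\subsection*{Plan of this paper and notations}

Section 2 deals with data of arbitrary size and contains {\bf (I)}. Section 3 deals with the classification of the laws and contains {\bf (II)} and {\bf (III)}. We write $\eta_0=\eta(u_0)$ and, when $a<2L$,
\[
D=\frac{2}{\min_{|\eta|\le a/2}c},\qquad H=\max_{|\eta|\le a/2}|h'| .
\]

\begin{Remark}{\bf (One fixed and one free end).}\label{sym}
Problem \eqref{ibvp} is invariant under $(u,v)(t,x)\mapsto(u,-v)(t,1-x)$. The solutions fixed by this symmetry correspond to the solutions on $[1/2,1]$ with $v(t,1/2)=0$ and $u(t,1)=0$. Hence Theorems \ref{crit}, \ref{large}, \ref{life} and Corollary \ref{dich} also cover the mixed problem.
\end{Remark}

\section{The free string with data of arbitrary size}

For $f\in C^\infty(-2L,2L)$, let $E_f(v,\eta)$ be the solution of the linear Cauchy problem
\begin{equation}\label{ent}
E_{\eta\eta}-2\frac{h'}{h}E_\eta=E_{vv},\qquad E(v,0)=f(v),\qquad E_\eta(v,0)=0
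\end{equation}
in $\Omega=\{|\eta|<L,\ |v|+|\eta|<2L\}$. By Lemma \ref{resp} below, there is a unique $g\in C^\infty(-2L,2L)$ such that
\begin{equation}\label{gdef}
E_g(\eta,\eta)=h(\eta)\qquad(|\eta|<L).
\end{equation}
We call $g$ the response function of the law, and we set
\[
G(v)=g(v)+g(-v).
\]
For data with $a<2L$, define
\begin{equation}\label{tau}
\tau(\xi)=\int_0^1E_G\bigl(v_0(x)-\xi,\eta_0(x)\bigr)\,dx\qquad(m\le\xi\le M).
\end{equation}
This makes sense because $|v-\xi|+|\eta|=\max(|r-\xi|,|s-\xi|)\le a$ and $|\eta|\le a/2$ at $t=0$. If $u_0=0$, then simply $\tau(\xi)=\int_0^1G(v_0-\xi)\,dx$. We write $\osc\tau=\max\tau-\min\tau$.

\begin{Thm}\label{crit}
For any data the following hold.
\begin{enumerate}
\item[(i)] If $a\ge2L$, then $T^*<\infty$.
\item[(ii)] If $a<2L$ and $\tau$ is not constant, then
\[
T^*\le 3D+\frac{2D^2}{\osc\tau}.
\]
\item[(iii)] If $a<2L$ and $\tau$ is a constant $\tau_0$, then either $T^*\le2D$, or $T^*=\infty$ and $(u,v)$ is periodic in $t$ with period $\tau_0$.
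\end{enumerate}
When $a<2L$, the solution stays in a compact subset of $I\times\R$, so that any blow-up is a blow-up of $(u_x,v_x)$.
\end{Thm}

Thus a solution is global if and only if $a<2L$, $\tau$ is constant, and no singularity forms up to time $2D$. For many laws the constancy of $\tau$ can be excluded at once.

\begin{Thm}\label{large}
Suppose that
\begin{equation}\label{sign}
u\bigl(\sigma''(u)\sigma'(u)^{-7/4}-\sigma''(0)\bigr)
\end{equation}
is positive for all $u\in I\setminus\{0\}$, or negative for all such $u$. Then $T^*<\infty$ for all nontrivial data.
\end{Thm}

\begin{Remark}{\bf (Examples).}
For \eqref{gas} we have $\sigma''(\sigma')^{-7/4}=-(\gamma+1)(1+u)^{(3\gamma-1)/4}$, so Theorem \ref{large} applies to every $\gamma\ge1$. It also applies to $u+\beta u^2$ and $u+\beta u^3$ with $\beta\ne0$, and to $u/\sqrt{1+u^2}$.
\end{Remark}

\subsection{Preliminaries for the proofs of Theorems \ref{crit} and \ref{large}}

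The substitution $E=hW$ turns \eqref{ent} into
\[
W_{\eta\eta}-W_{vv}=h\,(1/h)''\,W,\qquad W(v,0)=f(v),\qquad W_\eta(v,0)=-h'(0)f(v).
\]
Riemann's formula \cite[Chapter V]{CH} therefore gives
\begin{equation}\label{riem}
E_f(v,\eta)=\frac{h(\eta)}2\bigl(f(v+\eta)+f(v-\eta)\bigr)+\int_{-\eta}^{\eta}K(\eta,z)f(v+z)\,dz .
\end{equation}
The kernel $K$ depends only on $h$. It is smooth in a neighborhood of $\{|z|\le|\eta|<L\}$, and it is analytic near the origin if $h$ is. By uniqueness for \eqref{ent},
\begin{equation}\label{comm}
\partial_vE_f=E_{f'},\qquad E_f(-v,\eta)=E_{f(-\cdot)}(v,\eta).
\end{equation}

\begin{Lemma}\label{resp}
Condition \eqref{gdef} has a unique solution $g\in C^\infty(-2L,2L)$, which is analytic near $0$ if $\sigma$ is. Moreover,
\begin{equation}\label{gder}
g(0)=1,\qquad g'(0)=h'(0),\qquad g''(0)=\tfrac12h''(0).
\end{equation}
Replacing $h(\eta)$ by $h(-\eta)$ replaces $g(v)$ by $g(-v)$.
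\end{Lemma}

\begin{proof}
At $\eta=0$, \eqref{gdef} says that $g(0)=1$. By \eqref{riem}, it is then equivalent to
\[
g(v)=1-\frac{2}{h(v/2)}\int_0^vK\Bigl(\frac v2,z-\frac v2\Bigr)g(z)\,dz .
\]
This is a linear Volterra equation of the second kind with a smooth kernel, which gives the first assertion. On $\eta=0$ we have $E_\eta=E_{v\eta}=0$ and $E_{\eta\eta}=E_{vv}$. Differentiating \eqref{gdef} twice thus gives \eqref{gder}. For the last assertion, consider $E_g(-v,-\eta)$.
\end{proof}

Next we describe the characteristics. The Riemann invariants satisfy $r_t=cr_x$ and $s_t=-cs_x$, and $r=s$ at both ends. Extend $v$ evenly and $\eta$ oddly to $2$-periodic functions of $x$, and let $R$ be the sum of the two extensions. Thus
\[
R(t,x)=r(t,x),\qquad R(t,-x)=s(t,x)\qquad(0\le x\le1).
\]
Since $u=v_x=0$ at the ends, $R$ is $C^1$. It satisfies $R_t=\tilde cR_x$, where $\tilde c$ is the even $2$-periodic extension of $c(\eta(t,x))$ and is locally Lipschitz. Define $X(t,y)$ by
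\[
X_t=-\tilde c(t,X),\qquad X(0,y)=y .
\]
Then $X$ is strictly decreasing in $t$ and strictly increasing in $y$, and
\begin{equation}\label{flow}
X(t,y+2)=X(t,y)+2,\qquad R(t,X(t,y))=\theta(y),\qquad\mbox{where }\theta=R(0,\cdot).
\end{equation}
We call the curves $X(\cdot,y)$ rays. Folded back onto $[0,1]$, a ray is a characteristic reflected at the ends. It carries the value $\theta(y)$ as $s$ when it moves to the right, and as $r$ when it moves to the left. The range of $\theta$ is $[m,M]$, so
\begin{equation}\label{box}
m\le r,s\le M,\qquad |\eta|\le a/2\qquad\mbox{on }[0,T^*)\times[0,1].
\end{equation}
In particular, if $a<2L$, a round trip takes time at most $D$.

The next lemma is Lax's formula \cite{Lax} along a ray. Put $Z=\tilde c^{1/2}R_x$.

\begin{Lemma}\label{lax}
Let $a<2L$. Suppose that $Z=Z_0$ at a point of a ray and that $2H\ell|Z_0|\le1$. As long as the ray has travelled a distance at most $\ell$ from this point,
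\[
|Z-Z_0|\le2H\ell Z_0^2\le|Z_0| .
\]
Consequently $T^*>T$ whenever $2HT\,\|Z(0)\|_{L^\infty}\max_{|\eta|\le a/2}c\le1$.
\end{Lemma}

\begin{proof}
Consider a part of the ray on which $R=r$. Let $J>0$ be the Jacobian of the flow, and let a dot denote the derivative along the ray. The quantity $d=r_xJ$ is constant, $\dot\eta=cs_x$, and
\[
\dot J=-\frac{c'}2(r_x-s_x)J=\frac{\dot c}{2c}J-\frac{c'}2d .
\]
Hence $(hJ)\dot{}=ch'd$, and $Z=d/(hJ)$ satisfies $\dot Z=-ch'Z^2$. By the symmetry in Remark \ref{sym}, $\dot Z=ch'Z^2$ on the other parts of the ray. Since $Z$ is continuous, we obtain $Z=Z_0/(1+Z_0Q)$ with $|Q|\le H\ell$. This proves the estimate. The last assertion follows from \eqref{box} and the continuation criterion.
\end{proof}

We now prove the key identity.

\begin{Lemma}\label{cross}
Let $a<2L$. Suppose that a ray carrying the value $\xi$ goes from $x=0$ to $x=1$ along $C_+$, and back to $x=0$ along $C_-$, before time $T^*$. Then this round trip takes exactly the time $\tau(\xi)$. Moreover,
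\begin{equation}\label{taud}
\tau'(\xi)=\int_{C_-}h'(\eta)\,|dx|-\int_{C_+}h'(\eta)\,|dx| .
\end{equation}
\end{Lemma}

\begin{proof}
Let $E=E_g$ and $F(v,\eta)=\int_0^\eta c(z)E_v(v,z)\,dz$. Since $c=h^{-2}$, equation \eqref{ent} reads $(cE_\eta)_\eta=cE_{vv}$. Therefore
\[
F_v=cE_\eta,\qquad F_\eta=cE_v,\qquad F(v,0)=0 .
\]
A solution of \eqref{ibvp} satisfies $v_t=c\eta_x$ and $\eta_t=cv_x$. It follows that the form
\[
\omega=E(v-\xi,\eta)\,dx+F(v-\xi,\eta)\,dt
\]
is closed on $[0,T^*)\times[0,1]$. It is well defined by \eqref{box}, and it vanishes along $x=0$ and $x=1$. By Green's theorem, its integral over $C_+$ equals its integral over $t=0$.

By \eqref{gdef}, we have $(E_v+E_\eta)(\eta,\eta)=h'(\eta)$. Hence $\frac{d}{d\eta}F(\eta,\eta)=h'/h^2$, and
\[
F(\eta,\eta)=1-\frac1h,\qquad cE(\eta,\eta)=\frac1h .
\]
On $C_+$ we have $v-\xi=\eta$ and $dx=c\,dt$, so $\omega=dt$ there. Thus the time spent on $C_+$ is
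\[
\tau_+(\xi)=\int_0^1E_g(v_0-\xi,\eta_0)\,dx .
\]
The form $E_v(v-\xi,\eta)\,dx+F_v(v-\xi,\eta)\,dt$ is also closed and vanishes along the ends. On $C_+$ it equals $(E_v+E_\eta)\,dx=h'(\eta)\,dx$. Therefore $\tau_+'(\xi)=-\int_{C_+}h'(\eta)\,|dx|$.

The symmetry in Remark \ref{sym} maps $C_-$ to a characteristic which moves to the right and carries $s=-\xi$. So the time spent on $C_-$ is
\[
\tau_-(\xi)=\int_0^1E_g(\xi-v_0,\eta_0)\,dx,\qquad\mbox{and}\qquad\tau_-'(\xi)=\int_{C_-}h'(\eta)\,|dx| .
\]
Finally, $\tau_++\tau_-=\tau$ by \eqref{comm}.
\end{proof}

Let $V(t)=v(t,0)$, and let $S(t)$ be the time at which the ray leaving $x=0$ at time $t$ first returns there. If $a<2L$, then $S(t)$ is defined at least when $t+D<T^*$. The map $S$ is strictly increasing, since rays do not cross. By Lemma \ref{cross}, its iterates satisfy
\begin{equation}\label{iter}
S^n(t)=t+n\,\tau(V(t)),\qquad V(S^n(t))=V(t)
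\end{equation}
wherever they are defined. The rays with $0\le y<2$ reach $x=0$ during $[0,S(0))$. Hence $V$ takes every value in $[m,M]$ on this interval.

The last lemma requires no assumption on the amplitude.

\begin{Lemma}\label{meet}
Suppose that $T^*=\infty$ and $a>0$. Then a ray carrying the value $M$ passes, at arbitrarily late times, through points where $\eta=a/2$ and through points where $\eta=-a/2$.
\end{Lemma}

\begin{proof}
We first show that $X(t,y)\to-\infty$ for all $y$. Otherwise $X(t,y)-y$ is uniformly bounded, by monotonicity and \eqref{flow}. For large $t$, the ray $X(t,0)$ then stays between two consecutive integers. Let $x(t)\in(0,1)$ be its folded position, and define $y(t)$ by $X(t,y(t))=-X(t,0)$. The function $y(t)$ is increasing and bounded. Hence
\[
2\eta(t,x(t))=\pm\bigl(\theta(0)-\theta(y(t))\bigr),
\]
where the sign is fixed, has a limit as $t\to\infty$. This limit is not zero, because $\int^\infty c\,dt=\int^\infty|\dot x|\,dt<\infty$ along the ray. So $\sigma(u(t,x(t)))$ eventually has a fixed sign and stays away from zero. On the other hand,
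\[
\frac{d}{dt}\int_0^{x(t)}v(t,x)\,dx=\sigma(u(t,x(t)))+v(t,x(t))\,\dot x(t).
\]
By \eqref{box}, the integral on the left is bounded and the last term is integrable in $t$. This is a contradiction.

Now let $\theta(y_2)=M$, and choose $y_1\in(y_2-2,y_2)$ with $\theta(y_1)=m$. Put $X_i=X(t,y_i)$, so that $0<X_2-X_1<2$. For every large integer $n$ there is a time at which $X_1+X_2=-2n$. At that time $-n<X_2<-n+1$ and $R(t,X_2)-R(t,-X_2)=a$. At the folded position of $X_2$ we thus have $\eta=(-1)^na/2$.
\end{proof}

\subsection{Proof of Theorem \ref{crit}}

If $T^*=\infty$, then $\pm a/2$ belong to the open interval $\eta(I)$ by Lemma \ref{meet}. This proves (i). The last sentence of the theorem follows from \eqref{box}.

For (ii), suppose that $T^*>(n+2)D$ with an integer $n\ge1$. Choose $t_1,t_2\in[0,S(0))$ with $\tau(V(t_1))=\max\tau$ and $\tau(V(t_2))=\min\tau$. Since $t_1<S(0)\le S(t_2)$, we have $S^n(t_1)<S^{n+1}(t_2)$. By \eqref{iter},
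\[
n\osc\tau<t_2+\min\tau\le2D .
\]
This fails for $n=\lceil2D/\osc\tau\rceil$, and (ii) follows.

For (iii), suppose that $T^*>2D$, and write $U=(u,v)$. By \eqref{iter}, the solutions $U(t,x)$ and $U(t+\tau_0,x)$ agree on $\{x=0,\ 0\le t\le\tau_0\}$. Since $c>0$, we may use $x$ as the evolution variable. By uniqueness in the domain of determinacy, the two solutions agree in the triangle bounded by this segment and by the ray which leaves $(0,0)$, is reflected at a point $(t_1,1)$, and returns to $(\tau_0,0)$. This triangle contains $\{t_1\}\times[0,1]$. Hence $U(t_1+\tau_0,\cdot)=U(t_1,\cdot)$. The periodic continuation of $U$ from $[t_1,t_1+\tau_0]$ is a $C^1$ solution for all times. By forward and backward uniqueness it coincides with $U$. \qed

\subsection{Proof of Theorem \ref{large}}

Suppose that $a>0$ and $T^*=\infty$. By Theorem \ref{crit}, we have $a<2L$ and $\tau'(M)=0$. By Lemma \ref{meet}, a ray carrying $M$ makes a round trip $C_+\cup C_-$ on which $\eta$ is not identically zero. By \eqref{box}, we have $\eta=(r-M)/2\le0$ on $C_+$ and $\eta=(M-s)/2\ge0$ on $C_-$. Formula \eqref{taud} gives
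\[
\tau'(M)=\int_{C_-}\bigl(h'(\eta)-h'(0)\bigr)\,|dx|+\int_{C_+}\bigl(h'(0)-h'(\eta)\bigr)\,|dx| .
\]
By \eqref{hder} and the assumption on \eqref{sign}, the two integrands have the same fixed sign and vanish only where $\eta=0$. Hence $\tau'(M)\ne0$, a contradiction. \qed

\section{The classification of the stress laws}

The function $G$ is even and $G(0)=2$. We first treat the case in which $G-2$ vanishes to finite order:
\begin{equation}\label{order}
G(v)=2+\kappa v^{2k}+O(v^{2k+2}),\qquad\kappa\ne0,\quad k\ge1 .
\end{equation}
By \eqref{hder} and \eqref{gder}, this holds with $k=1$ if and only if $7\sigma''(0)^2\ne4\sigma'''(0)$, and then
\[
\kappa=\frac{7\sigma''(0)^2-4\sigma'''(0)}{32}.
\]
For \eqref{gas}, this number is $(\gamma+1)(3\gamma-1)/32$.

\begin{Thm}\label{life}
Assume \eqref{order}. There are $a_0,C>0$, depending only on $\sigma$, such that
\begin{equation}\label{upper}
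T^*\le Ca^{-2k}\qquad\mbox{for all data with }0<a\le a_0 .
\end{equation}
Furthermore, let $(u_0,v_0)=\varepsilon(\varphi,\psi)$, where $(\varphi,\psi)$ is nontrivial. Let $\vartheta$ be the sum of the odd $2$-periodic extension of $\varphi$ and the even $2$-periodic extension of $\psi$, and put
\[
\Gamma(y)=\frac\kappa2\int_{-1}^1\bigl(\vartheta(y)-\vartheta(z)\bigr)^{2k}\,dz,\qquad\Lambda=\max_y\bigl(-\Gamma'(y)\bigr).
\]
Then $\Lambda>0$ and
\begin{equation}\label{limit}
\lim_{\varepsilon\searrow0}\varepsilon^{2k}T^*=\frac2\Lambda .
\end{equation}
\end{Thm}

We call a law isochronous if $G=2$ near $0$, that is, if $g-1$ is odd near $0$.

\begin{Thm}\label{iso}
\begin{enumerate}
\item[(i)] All data that are sufficiently small in $C^1$ give global solutions if and only if the law is isochronous. In that case all sufficiently small solutions have period $2$ in $t$.
\item[(ii)] The map $\sigma\mapsto g$ is a bijection from the germs at $0$ of normalized smooth laws onto the germs of smooth functions with $g(0)=1$. Analytic germs correspond to analytic germs. In particular, isochronous laws are parametrized by an arbitrary odd germ $g-1$.
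\end{enumerate}
\end{Thm}

If $\sigma$ is analytic, then either $G=2$ near $0$ or \eqref{order} holds. The two theorems thus give the following.

\begin{Cor}\label{dich}
Let $\sigma$ be analytic near $0$. If $g-1$ is odd near $0$, then every solution with small $C^1$ data is global and has period $2$. Otherwise every nontrivial solution of small amplitude blows up in finite time, and \eqref{upper} and \eqref{limit} hold for some $k\ge1$.
\end{Cor}

The smallness in Theorem \ref{life} is necessary, and the same is true for periodic data and for fixed ends.

\begin{Thm}\label{example}
There is an odd analytic law with $\sigma'''(0)\ne0$ for which $u_t=v_x$, $v_t=\sigma(u)_x$ has a nonconstant $C^\infty$ solution on $\R^2$, periodic in $t$ and in $x$. It satisfies $u=0$ at $x=0,1$ and $v=0$ at $x=\pm1/2$.
\end{Thm}

\begin{Remark}{\bf (Examples and scope).}
In terms of $u$, equation \eqref{ent} is $E_{uu}=\sigma'(u)E_{vv}$. For $g=1+\lambda v+\mu v^3$ we find $E_g=g(v)+6\mu v\int_0^u\sigma$. So the ordinary differential equation
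\[
\sigma'(u)^{-1/4}=1+\lambda\eta+\mu\Bigl(\eta^3+6\eta\int_0^u\sigma\Bigr),\qquad\frac{d\eta}{du}=\sqrt{\sigma'(u)},
\]
defines a family of isochronous laws, which reduces to \eqref{green} when $\mu=0$. The choice $g=1+\lambda v+v^{2k}$ shows that every exponent $2k$ occurs in \eqref{limit}, with any prescribed value of $\sigma''(0)=-4\lambda$.

If $\sigma$ is odd, then $g$ is even by Lemma \ref{resp}. Such a law is isochronous only if it is linear near $0$, in agreement with \cite{KM}. For smooth laws such that $G-2$ is flat at $0$ but does not vanish near $0$, Theorem \ref{iso} gives arbitrarily small solutions that blow up. We do not claim that all small solutions do so in this case.
\end{Remark}

\subsection{Preliminaries for the proofs of Theorems \ref{life}, \ref{iso} and \ref{example}}

We differentiate \eqref{tau} and use \eqref{riem}, \eqref{comm} and the evenness of $G$. For small $a$, $\xi\in[m,M]$ and $i\ge0$, this gives
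\begin{equation}\label{approx}
\tau^{(i)}(\xi)=\frac12\int_{-1}^1G^{(i)}(\xi-\theta(y))\,dy+O\Bigl(a\max_{|z|\le a}|G^{(i)}(z)|\Bigr),
\end{equation}
where the implied constant depends only on $\sigma$.

Next we recover the law from its response function.

\begin{Lemma}\label{inv}
Let $g$ be smooth on $[-2\ell,2\ell]$, with $g(0)=1$, $|g'|\le N$ and $\ell N\le1/100$. Then there is a smooth positive function $h$ on $(-\ell,\ell)$, with $h(0)=1$ and $|h'/h|\le3N$, whose response function is $g$. The germ of $h$ at $0$ is determined by that of $g$. If $g$ is holomorphic near the complex disc $|v|\le2\ell$ and $|g'|\le N$ on this disc, then $h$ is analytic.
\end{Lemma}

\begin{proof}
Put $b=h'/h$, $p=E_v+E_\eta$ and $q=E_v-E_\eta$. Problem \eqref{ent} with $f=g$ gives
\begin{equation}\label{pq}
\begin{split}
p(v,\eta)&=g'(v+\eta)+\int_0^\eta b(z)(p-q)(v+\eta-z,z)\,dz,\\
q(v,\eta)&=g'(v-\eta)-\int_0^\eta b(z)(p-q)(v-\eta+z,z)\,dz,
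\end{split}
\end{equation}
and condition \eqref{gdef} becomes
\begin{equation}\label{bp}
h(\eta)=1+\int_0^\eta p(z,z)\,dz,\qquad b(\eta)=\frac{p(\eta,\eta)}{h(\eta)} .
\end{equation}
We regard \eqref{pq} and \eqref{bp} as a fixed point problem for continuous functions $p,q$ on
\[
\Omega_\ell=\{|\eta|\le\ell,\ |v|+|\eta|\le2\ell\},
\]
in the ball $\|(p,q)\|=\max(\|p\|_{L^\infty},\|q\|_{L^\infty})\le2N$. All paths of integration stay in $\Omega_\ell$. In this ball we have $|h-1|\le1/50$ and $|b|\le3N$, and $b$ depends on $p$ with Lipschitz constant at most $2$. The integrals in \eqref{pq} are therefore bounded by $12\ell N^2\le N$, and they have Lipschitz constant at most $14\ell N<1$. So there is a unique fixed point in the ball.

Once $b$ is fixed, \eqref{pq} is a linear Volterra system which commutes with translations in $v$. Taking difference quotients, we see that all $\partial_v^ip$ and $\partial_v^iq$ exist and are continuous in the interior of $\Omega_\ell$. They satisfy the equations obtained by differentiating
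\[
p_\eta=p_v+b(p-q),\qquad q_\eta=-q_v-b(p-q)
\]
in $v$. Hence $b\in C^j$ implies $p,q\in C^{j+1}$, and then $b\in C^{j+1}$ by \eqref{bp}. So $h$ is smooth and $b=h'/h$. For this $h$, the functions $\partial_vE_g\pm\partial_\eta E_g$ solve the linear system \eqref{pq}, so they coincide with $p$ and $q$. Then \eqref{bp} gives \eqref{gdef}.

Any $h$ with response function $g$ yields a fixed point. This fixed point lies in the ball if we take $N=1+|g'(0)|$ and $\ell$ small, which proves the uniqueness of the germ. In the holomorphic case we run the same contraction on the complex set $\Omega_\ell\subset\mathbb C^2$, with functions holomorphic in its interior and integrals along straight segments.
\end{proof}

\subsection{Proof of Theorem \ref{life}}

By \eqref{order} and \eqref{approx}, we have $\tau^{(2k)}=(2k)!\,\kappa+O(a)$ on $[m,M]$. The finite difference of $\tau$ of order $2k$ with step $a/(2k)$ equals $(a/(2k))^{2k}\tau^{(2k)}(\xi)$ for some $\xi\in[m,M]$. Its absolute value is at most $2^{2k}\osc\tau$. Hence $\osc\tau\ge C^{-1}a^{2k}$ for small $a$, and Theorem \ref{crit} gives \eqref{upper}.

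The function $\vartheta$ is $C^1$, periodic and nonconstant, and $\Gamma(y)$ is a polynomial of degree $2k$ in $\vartheta(y)$. So $\Gamma$ is periodic and nonconstant, and $\Lambda>0$.

We turn to \eqref{limit}. We have $\theta=\varepsilon\vartheta+O(\varepsilon^2)$ in $C^1$, $c=1+O(\varepsilon)$ and $D=2+O(\varepsilon)$. By Lemma \ref{lax}, $T^*>3$ for small $\varepsilon$. For $0\le t\le3$, the ray through $(t,0)$ starts at a point $y=t+O(\varepsilon)$. Since $c=1$ at $x=0$, we have $V'(t)=Z(t,0)$. Thus $V(t)=\theta(y)$ and, by Lemma \ref{lax}, $V'(t)=\theta'(y)+O(\varepsilon^2)$. Since $\vartheta'$ is uniformly continuous,
\[
V(t)=\varepsilon\vartheta(t)+O(\varepsilon^2),\qquad V'(t)=\varepsilon\vartheta'(t)+o(\varepsilon)
\]
uniformly on $[0,3]$. Combining this with \eqref{approx} for $i=1$, we obtain
\begin{equation}\label{A}
A(t):=\tau'(V(t))V'(t)=\varepsilon^{2k}\bigl(\Gamma'(t)+o(1)\bigr)\qquad\mbox{uniformly on }[0,3].
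\end{equation}
Differentiating \eqref{iter}, we find, wherever $S^n$ is defined,
\begin{equation}\label{burg}
(S^n)'(t)=1+nA(t)\ge0,\qquad\bigl(1+nA(t)\bigr)V'(S^n(t))=V'(t).
\end{equation}

Fix $0<\delta<1/2$. Choose $t_0\in[0,2]$ with $\Gamma'(t_0)=-\Lambda$, and let $n=\lceil(1+\delta)/(\Lambda\varepsilon^{2k})\rceil$. For small $\varepsilon$, \eqref{A} gives $1+nA(t_0)<0$. By \eqref{burg}, $S^n$ cannot be defined on all of $[0,3]$. So $T^*\le3+nD$, and
\[
\limsup_{\varepsilon\searrow0}\varepsilon^{2k}T^*\le\frac{2(1+\delta)}\Lambda .
\]

For the lower bound, suppose that $T^*\le2(1-2\delta)/(\Lambda\varepsilon^{2k})$ with $\varepsilon$ small. Following a ray backward, we can write every $t'<T^*$ as $S^n(t)$ with $t\in[0,3]$ and $n\ge0$. Each round trip takes time $2+O(\varepsilon)$, so $n\le(1-\delta)/(\Lambda\varepsilon^{2k})$. By \eqref{A}, we have $1+nA(t)\ge\delta/2$. Then \eqref{burg} gives
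\[
|Z(t',0)|=|V'(t')|\le C\varepsilon/\delta\qquad(0\le t'<T^*).
\]
Every point is reached by a ray within distance $2$ after it leaves $x=0$ or $t=0$. By Lemma \ref{lax}, $Z$ is bounded up to time $T^*$. This contradicts the continuation criterion. Letting $\delta\to0$, we obtain \eqref{limit}. \qed

\subsection{Proof of Theorem \ref{iso}}

Part (ii) follows from Lemmas \ref{resp} and \ref{inv}, since $h$ and $\sigma$ determine each other.

Suppose that $G=2$ near $0$. Then $E_G=2$ near the origin, so $\tau\equiv2$ for small $a$. If the data are small in $C^1$, Lemma \ref{lax} gives $T^*>2D$. By Theorem \ref{crit}, the solution is global and has period $2$.

Conversely, suppose that all small data give global solutions. Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1/2,\infty)$. For small $a>0$, take $u_0=0$ and
\[
v_0(x)=a\chi(x)\qquad\mbox{or}\qquad v_0(x)=a\chi(x-1/2).
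\]
In both cases $[m,M]=[0,a]$, and $\tau$ is constant by Theorem \ref{crit}. The difference of the two functions $\tau$ is $\frac12(G(a-\xi)-G(\xi))$. Comparing its values at $\xi=0$ and $\xi=a$, we get $G(a)=G(0)=2$. \qed

\subsection{Proof of Theorem \ref{example}}

Let $\delta>0$ be small and
\[
g(v)=1-\delta+\delta\cos v .
\]
We apply Lemma \ref{inv} with $\ell=3$ and $N=\delta\cosh6$. This gives an analytic law with $L=3$, $h=1+O(\delta)$ and $h'=O(\delta)$. Since $g$ is even, the last assertion of Lemma \ref{resp}, the uniqueness in Lemma \ref{inv} and analyticity show that $h$ is even. Thus $\sigma$ is odd. By \eqref{hder} and \eqref{gder}, $\sigma'''(0)=8\delta$.

Let $j_0=2.40\ldots$ be the first positive zero of the Bessel function $J_0$, and take
\[
u_0=0,\qquad v_0(x)=j_0\cos\pi x .
\]
Then $a=2j_0<2L$ and
\[
\tau(\xi)=2(1-\delta)+2\delta\int_0^1\cos(j_0\cos\pi x-\xi)\,dx=2(1-\delta)+2\delta J_0(j_0)\cos\xi=2(1-\delta).
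\]
Since $H=O(\delta)$, $c=1+O(\delta)$ and $\|Z(0)\|_{L^\infty}=\pi j_0$, Lemma \ref{lax} gives $T^*>2D$ for small $\delta$. By Theorem \ref{crit}, the solution is global and has period $2(1-\delta)$ in $t$.

Because $\sigma$ is odd, the odd extension of $u$ and the even extension of $v$ form a $C^1$ solution on $\R^2$ with period $2$ in $x$. Its initial data $(0,j_0\cos\pi x)$ are smooth, so it is smooth by propagation of regularity. The data are fixed by the symmetry in Remark \ref{sym}. Hence $v=0$ at $x=1/2$ and, by evenness, at $x=-1/2$. \qed

\end{document}
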